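# Deviations from the superposition model in the full cosmic ray cascade with arbitrary break-up of the projectile nucleus

Claude

*Autonomous unpublished manuscript*

## Abstract

The atmospheric cascade of a primary nucleus is studied in the Glauber model with an arbitrary rule for the break-up of the spectators. We derive exact expressions for the deviations from superposition of the mean and the variance of any additive observable. The expression for the mean includes the formation zone intranuclear cascade and shows how nucleus–air spectrum weighted moments enter the whole shower. Both deviations are averages over the mass of the fragment in which a nucleon first interacts. We prove that total break-up gives the smallest fluctuations. No break-up gives the largest variance under explicit monotonicity conditions, which we verify for a class of profiles with realistic growth of the nuclear radii. For these profiles break-up can change the dispersion of the shower centroid by at most a factor $(\sigma_{A\text{–air}}/\sigma_{N\text{–air}})^{1/2}$, about 2.2 for iron.

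## 1 Introduction

The interpretation of air shower and atmospheric lepton data often rests on the superposition model, which replaces a primary of mass number $A$ by $A$ independent nucleons. Its accuracy depends on hadron production in nucleus–air collisions and on the fate of the spectators.

Battistoni, Forti, Ranft and Roesler [1] tested the model for single collisions in the Dual Parton Model (DPM). They found spectrum weighted moments 10–20% above the superposition values. With a formation zone intranuclear cascade (FZIC) in the spectators, the excess reached about 70%. They left open how these moments are related to the cascade as a whole, and whether further deviations arise there.

Part of the answer is known. The wounded nucleon relation [2] implies that mean values obey superposition if each wounded nucleon produces hadrons as in a nucleon–air collision [3,4]. Fluctuations do not obey it, and simulations show that they depend strongly on spectator break-up [3,4,6]. Total break-up and no break-up are usually taken as the extreme cases [5–7]. For iron they give values of $\sigma(X_{\max})$ that differ by about a factor two [6,7]. To our knowledge, it has not been proved that these two cases enclose all others.

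Here we treat all generations and all break-up rules analytically. The mathematical tools are borrowed: the tagged fragment [8], monotone Markov chains [9] and a convolution inequality [10]. The parts that we need are derived below.

Section 2 defines the model. In Section 3 we introduce the parent mass distribution and determine its extremes. In Section 4 we obtain the deviations from superposition, first without and then with hadron production in the FZIC. Section 5 contains the conclusions. All numbers are arithmetic on the tables of [1].

## 2 The Glauber cascade for a nucleus in the atmosphere

### 2.1 Collisions of nuclear fragments with air

A collision geometry $\omega=(\mathbf b,\tau)$ consists of the impact parameter and the positions $\tau$ of the target nucleons. Its rate per unit slant depth $t$ is $d\omega=d^2b\,dP(\tau)/m_{\rm air}$. Let $u_\nu(\mathbf s,\tau)$ be the probability that a projectile nucleon at transverse position $\mathbf s$ has exactly $\nu$ inelastic collisions.

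As in [1], the nucleons of a fragment of mass $a$ are distributed independently, with a normalized transverse density $T_a$. At fixed $\omega$ each of them has $\nu$ collisions, or is wounded at all, with probability

$$p_{a,\nu}(\omega)=\int d^2s\,T_a(\mathbf s)\,u_\nu(\mathbf b+\mathbf s,\tau),\qquad p_a=\sum_{\nu\ge1}p_{a,\nu}.\tag{1}$$

A shift of $\mathbf b$ shows that the rates

$$r^{(\nu)}=\int d\omega\,p_{a,\nu},\qquad r=\int d\omega\,p_a=1/\lambda_N\tag{2}$$

do not depend on $a$. Exactly $k\ge1$ nucleons are wounded at the rate

$$r_a(k)=\binom ak\int d\omega\,p_a^k(1-p_a)^{a-k},\qquad r_a=\sum_{k\geq 1} r_a(k)=1/\lambda_a .\tag{3}$$

The first two factorial moments give

$$\nu_p(a)=\langle k\rangle=\frac{ar}{r_a},\qquad m_a=\frac{\langle k(k-1)\rangle}{\langle k\rangle}=(a-1)c_a,\qquad c_a=\frac1r\int d\omega\,p_a^2 .\tag{4}$$

The first relation is that of [2]. The quantity $m_a$ is the mean number of nucleons wounded together with a given one, and $m_a\ge\nu_p(a)-1$. We write $\nu_p$ for $\nu_p(A)$.

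### 2.2 Break-up, formation zone cascade and observables

After each collision with $k\ge1$, a *break-up rule* divides the $a-k$ spectators into fragments. An unbound spectator counts as a fragment of mass 1. The rule may be random and may depend on the depth and on everything that happened in that collision. It therefore covers knock-out, evaporation and multifragmentation.

Fragments keep the primary energy per nucleon and evolve independently. Break-up without a wounded nucleon is neglected. Two rules are special:

- *Total break-up* (tb) releases all spectators as free nucleons.
- *No break-up* (nb) keeps them in one nucleus.

An observable $Y$ is *additive* if it is a sum of contributions from the sub-cascades. Examples are particle numbers, the energy deposited in a depth interval, and spectrum weighted sums.

In the *participant model*, a nucleon wounded at depth $t$ in $\nu$ collisions starts an independent sub-cascade, distributed as after a nucleon–air collision with the same $\nu$. If the dependence on $\nu$ is dropped, this is the semi-superposition model [4]. Hadrons produced in the FZIC are added in Section 4.4.

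Let $y_\nu(t)$ be the mean contribution of such a wounded nucleon, and $y=\sum_\nu r^{(\nu)}y_\nu/r$. The mean contribution $g(t)$ of a free nucleon present at depth $t$ obeys

$$-g'=r(y-g).\tag{5}$$

We assume that first and second moments grow at most polynomially with $t$.

## 3 Distribution of the parent fragment mass

### 3.1 A balance equation

Let $n_a(t)$ be the mean number of fragments of mass $a$ at depth $t$. For a sequence $F_a$ define

$$(\mathcal LF)_a=r_a\Big\langle\sum_fF_{a_f}-F_a\Big\rangle,\tag{6}$$

where $a_f$ are the masses of the outgoing fragments. For constant $F$ we have $\frac d{dt}\sum_a n_aF_a=\sum_a n_a(\mathcal LF)_a$. The choice $F_a=a$ gives $(\mathcal LF)_a=-ra$, and hence the known result [3,4]

$$\sum_a a\,n_a(t)=Ae^{-rt}.\tag{7}$$

Choose one nucleon of the primary at random. It is wounded at depth $t$ inside a parent fragment of mass $a$ with probability density $ra\,n_a(t)/A$. We denote averages over this distribution by a bar:

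$$\overline\varepsilon=\frac rA\int_0^\infty dt\sum_a a\,n_a(t)\,\varepsilon_a(t).\tag{8}$$

For polynomially bounded $F_a(t)$ we then have the balance equation

$$-F_a'=ar\,\varepsilon_a+(\mathcal LF)_a\quad\Longrightarrow\quad F_A(0)=A\,\overline\varepsilon .\tag{9}$$

Indeed, $\frac d{dt}\sum n_aF_a=-r\sum a\,n_a\varepsilon_a$, and $\sum n_aF_a$ vanishes at infinity by (7).

### 3.2 The extreme break-up rules

Without break-up, a surviving nucleon passes from a fragment of mass $a$ to one of mass $s$ at the rate

$$Q_{as}=\frac sa\,r_a(a-s),\qquad 1\le s<a .\tag{10}$$

We put $Q_{aa}=-\sum_{s<a}Q_{as}$. We shall use the condition that a heavier fragment is less often reduced below a given mass:

$$\sum_{s\le j}Q_{a+1,s}\le\sum_{s\le j}Q_{as},\qquad 1\le j<a<A.\tag{11}$$

**Result 1.** *Let $\varepsilon_a(t)\ge0$ be polynomially bounded, with $\varepsilon_1=0$. For every break-up rule,*

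$$\overline\varepsilon\ \ge\ \overline\varepsilon_{\rm tb}=r\int_0^\infty dt\,e^{-r_At}\varepsilon_A(t).\tag{12}$$

*If $\varepsilon_a$ is nondecreasing in $a$ and (11) holds, then also $\overline\varepsilon\le\overline\varepsilon_{\rm nb}$. Every value between the two limits is attained.*

**Derivation.** For every rule $n_A=e^{-r_At}$. The other terms of (8) are nonnegative and vanish for total break-up. This proves (12).

For the upper bound we first show that $e^{Qt}$ preserves nondecreasing sequences. It leaves constants unchanged, so it suffices to consider the step sequence equal to 0 for $a\le j$ and 1 for $a>j$. The matrix $1+\alpha Q$ maps it to 0 for $a\le j$ and to $1-\alpha\sum_{s\le j}Q_{as}$ for $a>j$. For small $\alpha$ this is nondecreasing by (11). The claim follows from $e^{Qt}=\lim(1+tQ/n)^n$.

Consequently

$$U_a(t)=r\int_t^\infty dt'\,e^{-r(t'-t)}\big[e^{Q(t'-t)}\varepsilon(t')\big]_a\tag{13}$$

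is nondecreasing in $a$. It satisfies $-U'=r\varepsilon+(Q-r)U$.

Put $F_a=aU_a$. Equations (4) and (10) give $(\mathcal L_{\rm nb}F)_a=a[(Q-r)U]_a$. For any division of $s$ spectators, $\sum_fa_fU_{a_f}\le sU_s$, so $(\mathcal L_{\rm nb}-\mathcal L)F\ge0$. We can therefore write

$$-F_a'=ar\,\varepsilon_a+[(\mathcal L_{\rm nb}-\mathcal L)F]_a+(\mathcal LF)_a$$

with a nonnegative middle term. By (9), $\overline\varepsilon\le U_A(0)$, with equality for no break-up.

Intermediate values are obtained by choosing at random between the two rules in the first collision. ∎

### 3.3 Bounds in closed form

If $\varepsilon_a$ does not depend on depth, the two limits are

$$\overline\varepsilon_{\rm tb}=\frac{\nu_p}A\,\varepsilon_A,\qquad \overline\varepsilon_{\rm nb}=U_A,\qquad r_aU_a=r\varepsilon_a+\sum_{s<a}Q_{as}U_s .\tag{14}$$

There is also a sum rule which does not require (11):

$$2\,\overline a\le A+1+\overline m ,\tag{15}$$

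with equality for no break-up.

To prove it, count the ordered pairs $(i,j)$ such that $j$ is in the same fragment as $i$ when $i$ is wounded. Their mean number is $A(\overline a-1)$. An unordered pair is counted twice if both nucleons are wounded in the same collision, and the mean number of such pairs is $A\overline m/2$. Any other pair is counted at most once, and exactly once without break-up. Hence $A(\overline a-1)\le A(A-1)/2+A\overline m/2$, which is (15).

Let $\hat\varepsilon(a)$ be a concave nondecreasing majorant of $\varepsilon_a$. Jensen's inequality gives, for every geometry and every rule,

$$\overline\varepsilon\le\hat\varepsilon\big((A+1+\overline m)/2\big).\tag{16}$$

For $\varepsilon=m$ this is a closed inequality for $\overline m$.

If $c_a\ge c_A$ for all $a$, then $\overline m\ge c_A(\overline a-1)$, and the equality in (15) yields

$$\overline m_{\rm nb}\ge\frac{m_A}{2-c_A}.\tag{17}$$

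This is an equality when $c_a$ is constant. It then reproduces the pair correlation $c/(2-c)$ of the Marshall–Olkin distribution [11].

### 3.4 Geometries which satisfy the monotonicity condition

Condition (11) is a finite set of linear inequalities for the partial cross sections. We prove it in three cases.

1. **All $T_a$ equal, arbitrary target.** The sum in (11) is $\int d\omega\,(1-p)\,{\rm Prob}[{\rm Bin}(a-1,1-p)\le j-1]$, which does not increase with $a$.

2. **A criterion for mass dependent densities.** Let $N_a(p)\,dp$ be the rate of geometries with $p_a\in dp$. Suppose that $(1-p)N_a(p)/a$ is nonincreasing in both $p$ and $a$. From (3) and (10),

   $$Q_{as}=\int_0^1dp\;\beta_{a-s+1,\,s}(p)\,\frac{(1-p)N_a(p)}a ,\tag{18}$$

   where $\beta_{i,j}(p)\propto p^{i-1}(1-p)^{j-1}$ is the normalized beta density. Raising $i$ multiplies this density by a factor proportional to $p$, which lowers the average of a nonincreasing function. Hence $Q_{a+1,s}\le Q_{as}$ term by term.

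3. **Convex profiles.** For a smooth target take

   $$p_a(b)=P_a\,\phi(b^2/L_a^2),\tag{19}$$

   with any convex, decreasing, integrable $\phi$ and $\phi(0)=1$. By (2), $P_aL_a^2$ is constant. We require that $L_a$ be nondecreasing and $L_a^4/a$ nonincreasing.

   Then $N_a(p)\propto L_a^4\,\psi(p/P_a)$, where $\psi=-(\phi^{-1})'$ is nonincreasing and is set to zero beyond 1. Since $P_a$ is nonincreasing, the criterion of case 2 holds.

For Gaussian densities and a Gaussian target opacity, (19) is exact, with $L_a^2=R_{\rm air}^2+R_a^2$. Take this form of $L_a$ with $R_a\propto a^{1/3}$. The requirement on $L_a$ becomes $R_a^2\le3R_{\rm air}^2$. With $R_{\rm air}=R_{14}$ it holds for $a\le72$, so it covers iron and all its fragments for any convex shape $\phi$.

We shall need one more property of case 3. For $0\le v\le1$,

$$S_a(v)=\frac1a\int d\omega\,[1-(1-vp_a)^a]\quad\text{is nonincreasing in }a.\tag{20}$$

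To see this, note that $\rho_a=aP_a$ is nondecreasing and that

$$S_a\propto\rho_a^{-1}\int dx\,\big[1-(1-v\rho_a\phi(x)/a)^a\big].$$

This decreases with $a$ at fixed $\rho$, because $(1-u/a)^a$ increases. It decreases with $\rho$ at fixed $a$, because the bracket is concave in $\rho$ and vanishes at $\rho=0$.

Since $S_a=rv-\frac12rm_av^2+O(v^3)$, it follows that $m_a$ is nondecreasing. Also $c_a\propto P_a$ is nonincreasing, so (17) applies.

## 4 Spectrum weighted moments, fluctuations and comparison with superposition models

### 4.1 The superposition model

The superposition model gives $\langle Y\rangle_A=Ag(0)$ and ${\rm Var}_AY=A\,{\rm Var}_NY$. The restricted superposition model of [1] refers to a single collision, which it replaces by $\nu_p$ nucleon–air collisions.

### 4.2 The Glauber model and mean values

In the participant model the mean contribution $F_a(t)$ of a fragment obeys $-F_a'=ary+(\mathcal LF)_a$. By (5) the solution is $F_a=ag$ for every break-up rule. This is the superposition theorem [3,4].

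The first explanation offered in [1] for the excess without FZIC is that the Glauber model gives fewer collisions per wounded nucleon in A–air than in N–air collisions. Equations (2) and (4) show, however, that

$$\frac{\langle\nu\rangle^{A\text{–air}}}{\nu_p}=\frac1r\sum_\nu\nu\,r^{(\nu)}=\langle\nu\rangle^{N\text{–air}}.\tag{21}$$

At 500 TeV, Table 3 of [1] gives 1.91, 1.86 and 1.81 for the left side in He, O and Fe collisions, against 2.05 on the right. This difference cannot come from the Glauber formulae.

### 4.3 Results without hadron production in the FZIC

**Result 2.** *In the participant model, for every additive observable and every break-up rule,*

$${\rm Var}_AY=A\,\big({\rm Var}_NY+\overline\kappa\big),\qquad \kappa_a(t)=\frac{a-1}r\int d\omega\,\Big[\sum_{\nu\geq 1} p_{a,\nu}(\omega)\big(y_\nu(t)-g(t)\big)\Big]^2 .\tag{22}$$

*Total break-up minimizes the variance. If $\kappa_a$ is nondecreasing in $a$ and (11) holds, the possible variances fill exactly the interval between total break-up and no break-up.*

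**Derivation.** Let $V_a(t)$ be the variance for a fragment present at depth $t$. Before a collision its mean contribution is $ag$. Given the collision and the sub-cascades of the wounded nucleons, the mean becomes $ag+J$, where $J=\sum_{i=1}^a\xi_i$. Here $\xi_i=Y_i-g$ for a wounded nucleon with contribution $Y_i$, and $\xi_i=0$ for a spectator. By Section 4.2, $J$ does not depend on the break-up.

The law of total variance over a step $dt$ gives

$$-V_a'=\int d\omega\,\langle J^2\rangle_\omega+(\mathcal LV)_a .\tag{23}$$

At fixed $\omega$ the $\xi_i$ are independent and identically distributed, so

$$\langle J^2\rangle_\omega=a\langle\xi^2\rangle_\omega+a(a-1)\langle\xi\rangle_\omega^2 .$$

By (2), the integral of $\langle\xi^2\rangle_\omega$ is the same as for a free nucleon. With (7) and (9), the first term therefore contributes $A\,{\rm Var}_NY$. The integral of the second term is $ar\kappa_a$, which contributes $A\overline\kappa$. The remaining statements follow from Result 1. ∎

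Monotonicity of $\kappa_a$ holds in the following cases.

1. In the semi-superposition model, (5) gives $\kappa_a=m_a\lambda_N^2\,g'(t)^2$. For cases 1 and 3 of Section 3.4 this is nondecreasing, *whatever the observable*.

2. In the participant model, put $H(\mathbf b,\tau,t)=\sum_\nu u_\nu(y_\nu-g)$. Then

   $$\kappa_a=\frac{a-1}{r}\int d^2s\,C_a(\mathbf s)\int d\omega\,H(\mathbf b,\tau,t)H(\mathbf b+\mathbf s,\tau,t),$$

   where $C_a$ is the distribution of the transverse separation of two nucleons. If $y_\nu-g$ has the same sign for all $\nu$, the inner integral is nonnegative. It then suffices that $(a-1)C_a(\mathbf s)$ be nondecreasing. This is true for a radially decreasing shape whose radius scales as $a^{1/3}$.

As an application, consider the centroid $X_c$. This is the energy weighted mean depth at which energy is deposited or passed to muons and neutrinos. The quantity $AX_c$ is additive. We neglect the ground and the density dependence of decays, so that $g'=1$. In the semi-superposition model,

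$$\sigma_A^2(X_c)=\frac{\sigma_N^2(X_c)+\lambda_N^2\,\overline m}A,\qquad \frac{\nu_p}A\,m_A\le\overline m\le\overline m_{\rm nb}\le m_A .\tag{24}$$

The upper bounds here, and the next inequalities, hold for the profiles (19). With (17) we obtain

$$\frac A{(2-c_A)\,\nu_p}\le\frac{\overline m_{\rm nb}}{\overline m_{\rm tb}}\le\frac A{\nu_p},\qquad \frac{\sigma_{\rm rule\,1}(X_c)}{\sigma_{\rm rule\,2}(X_c)}\le\Big(\frac A{\nu_p}\Big)^{1/2}=\Big(\frac{\sigma_{A\text{–air}}}{\sigma_{N\text{–air}}}\Big)^{1/2}.\tag{25}$$

The last inequality needs only $m_a\le m_A$.

Since $c_A\ge(\nu_p-1)/(A-1)$, the single number $\nu_p$ fixes these limits (Table 1). For iron, the two extreme rules differ in excess variance by a factor between 2.6 and 4.7. No two rules differ in dispersion by more than a factor 2.17. This agrees in size with the factor two found in simulations of $X_{\max}$, although $X_{\max}$ itself is not additive.

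The ordering extends beyond the variance. Let $\mu$ and $\mu_\nu$ be the distributions of the contribution of a free and of a wounded nucleon at depth $t$.

**Result 3.** *(a) In the participant model, for every geometry and every break-up rule,*

$$\langle\Psi(Y)\rangle_{\rm superposition}\le\langle\Psi(Y)\rangle_{\rm tb}\le\langle\Psi(Y)\rangle .\tag{26}$$

*This holds for $\Psi=e^{\theta Y}$, with any real $\theta$ for which the moments exist and any $Y$ collected above a finite depth. It holds for all convex $\Psi$ if, at each depth, the $\mu_\nu$ are all stochastically smaller, or all stochastically larger, than $\mu$.*

*(b) In the semi-superposition model with the profiles (19), $\langle e^{\theta X_c}\rangle\le\langle e^{\theta X_c}\rangle_{\rm nb}$ for $0<\theta<r_A$.*

For $\theta\ge r_A$ the moment in (b) is infinite for every rule, because of the depth of the first collision.

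**Derivation of (a).** Put $\eta_\omega=\sum_\nu p_{a,\nu}(\mu_\nu-\mu)$. By (2), $-\partial_t\mu=\int d\omega\,\eta_\omega$. In both cases of the statement,

$$\iint\Psi(x+u+v)\,\eta_\omega(du)\,\eta_\omega(dv)\ge0\quad\text{for all }x.\tag{27}$$

For the exponential, the left side is $e^{\theta x}(\int e^{\theta u}\eta_\omega(du))^2$. For convex $\Psi$, two partial integrations turn it into $\iint\Psi''(x+u+v)D(u)D(v)\,du\,dv$. Here $D$ is the cumulative function of $\eta_\omega$, which has one sign (compare [10]). It suffices to treat convex $\Psi$ of linear growth and then take monotone limits.

With $*$ denoting convolution, define $W(\alpha)=\int\Psi\,d(\mu+\alpha\eta_\omega)^{*a}$ for $0\le\alpha\le1$. Then $W(0)=\Phi_a(t)$ is the superposition value. $W(1)$ is the value after geometry $\omega$ if all unwounded nucleons are free.

By (27), $W$ is convex, so

$$\int d\omega\,[W(1)-W(0)]\ge\int d\omega\,W'(0)=-\Phi_a'.$$

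The total break-up value $B_a(t)$ obeys

$$-B_a'=\int d\omega\,[W(1)-W(0)]+r_a(\Phi_a-B_a).$$

Hence $e^{-r_at}(B_a-\Phi_a)$ is nonincreasing. It vanishes at infinity, so $B_a\ge\Phi_a$.

The second inequality of (26) follows by induction on $a$. After the first collision the fragments are lighter and independent. Both classes of $\Psi$ are closed under shifts, up to positive factors. We may therefore replace the fragments one at a time by free nucleons without increasing $\langle\Psi\rangle$. What remains is total break-up. ∎

**Derivation of (b).** Put $\vartheta=\theta/A$ and $x_a=\langle\exp(\vartheta\sum_{i=1}^at_i)\rangle_{\rm nb}$, where $t_i$ are the depths at which the nucleons are wounded. The sub-cascades contribute a factor that is the same for all rules.

By (20) at $v=1$ we have $a\vartheta<r_a$, so all $x_a$ are finite. Conditioning on the first collision gives

$$\vartheta=\frac1a\sum_kr_a(k)\,(1-x_{a-k}/x_a),\qquad x_0=1 .\tag{28}$$

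We show by induction that $x_a^{1/a}$ is nondecreasing. Assume this up to $a$. Put $z=x_a^{-1/a}\le1$ and $v_s=x_sz^s$. Then $v_s\le1$ for $s\le a$, and $v_0=v_a=1$. For $n=a$ and $n=a+1$,

$$\Theta_n\equiv\frac1n\sum_kr_n(k)(1-x_{n-k}z^n)=S_n(1-z)+\sum_{s=1}^{a-1}\frac{Q_{ns}}s\,z^{n-s}(1-v_s).$$

By (18) and (20), each term is no larger for $n=a+1$ than for $n=a$. Thus $\Theta_{a+1}\le\Theta_a=\vartheta$. Comparison with (28) for $a+1$ gives $x_{a+1}\ge z^{-(a+1)}$, which completes the induction.

It follows that $\prod_fx_{a_f}\le x_s$ for every division of $s$ spectators. Conditioning on the first collision and using induction on the mass, no rule gives a moment above $x_a$. ∎

For example, take $Y$ to be the number of muons at a detector and let $\theta\to-\infty$ in (26). The probability that no muon arrives is at least its superposition value, for every break-up rule.

### 4.4 Results with the full FZIC

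We now allow arbitrary hadron production in collisions of fragments with $a\ge2$. This includes the FZIC, Fermi motion and the chain effects of the DPM.

Let $G_a(t)$ be the mean contribution to $Y$ of all products of such a collision, except the bound fragments. Let $f_a(t)$ be the mean number of spectators left unbound. The deviation per wounded nucleon is

$$\delta_a=\frac{G_a-\nu_p(a)\,y-f_a\,g}{\nu_p(a)},\qquad\delta_1=0 .\tag{29}$$

**Result 4.** *For every additive observable and every break-up rule,*

$$\langle Y\rangle_A=A\,\big[g(0)+\overline\delta\,\big].\tag{30}$$

**Derivation.** Let $F_a$ be the true mean contribution of a fragment, with $F_1=g$. In $\mathcal LF$ each unbound spectator enters with the value $g$, and (29) supplies the correction. Thus $-F_a'=ar(y+\delta_a)+(\mathcal LF)_a$. Subtract the equation for $ag$ from Section 4.2 and apply (9). ∎

This connects the spectrum weighted moments to the whole cascade. Assume Feynman scaling and neglect nucleon production by mesons. Let $Y=\sum x^\gamma$, summed over all charged pions produced by nucleons or nuclei. Here $x$ is the pion energy divided by the primary energy per nucleon, and $\gamma\simeq1.7$.

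This sum fixes the lepton flux from pions in the regime where they all decay. For a nucleon, $g=y=Z_{N\pi}/(1-Z_{NN})$ [12].

Let $Z_\pi^a$ and $Z_N^a$ be the moments of pions and free nucleons in an $a$–air collision. Then $G_a=Z_\pi^a+gZ_N^a$, and (30) becomes

$$\frac{\langle Y\rangle_A}{A\langle Y\rangle_N}=1+(1-Z_{NN})\,\overline{d^\pi}+\overline{d^N},\tag{31}$$

where

$$d_a^\pi=\frac{Z_\pi^a}{\nu_p(a)Z_{N\pi}}-1,\qquad d_a^N=\frac{Z_N^a-f_a}{\nu_p(a)}-Z_{NN}.$$

The quantity $d_A^\pi$ is the single-collision excess calculated in [1]. We draw three conclusions.

1. The nucleus–air moments determine the whole-cascade pion source through (31). They enter averaged over the parent mass, so the moments of the fragments matter as well as those of the primary.

2. Suppose that $0\le d_a^\pi\le d_A^\pi$, as the three values tabulated in [1] suggest. Then

   $$(\nu_p/A)\,d_A^\pi\le\overline{d^\pi}\le d_A^\pi .$$

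   For iron, the excess of 67% in one collision gives $0.14\le\overline{d^\pi}\le0.67$. Once $d^\pi_a$ is known for all $a$ and is nondecreasing, Result 1 gives the exact upper limit (14) under condition (11).

3. The pion excess alone does not determine the deviation. The FZIC also changes the energies of the spectator nucleons, and this enters through $d^N$, which is not tabulated in [1].

## 5 Conclusions and summary

We have extended the comparison with superposition from single collisions to the full cascade. The deviations of the mean and of the variance are given exactly by (30) and (22). The break-up rule enters both through the parent mass distribution.

Deviations remain even when all spectrum weighted moments obey superposition. In the participant model, total break-up is the exact lower limit for the variance, for exponential moments and, for monotone observables, for all convex averages. For the convex profiles (19) in the semi-superposition model, no break-up is the exact upper limit for the variance of every additive observable and for the positive exponential moments of the centroid. This justifies bracketing these quantities with the two customary rules.

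The results have three limitations.

- The fluctuation results include knock-out and evaporation, but not the hadrons produced in the FZIC.
- They do not apply directly to $X_{\max}$.
- We have not checked condition (11) for tabulated nuclear densities, including the anomalous radii of the lightest nuclei. The lower bounds, the upper bound (16) and the identities (22), (30) and (31) do not depend on it.

## Table

**Table 1.** Limits at 500 TeV per nucleon. The inputs $\nu_p$ and $d_A^\pi$ come from Table 3 of [1], whose statistical errors are about 5%. The fourth column follows from (12) with $d_a^\pi\ge0$. The last two columns follow from (25).

| Collision | $\nu_p$ | $d_A^\pi$ | Lower limit on $\overline{d^\pi}$ | $\overline m_{\rm nb}/\overline m_{\rm tb}$ | Upper limit on ratio of $\sigma(X_c)$ |
|---|---|---|---|---|---|
| He–air | 2.32 | 0.23 | 0.13 | 1.1–1.7 | 1.31 |
| O–air | 5.55 | 0.41 | 0.14 | 1.7–2.9 | 1.70 |
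| Fe–air | 11.89 | 0.67 | 0.14 | 2.6–4.7 | 2.17 |
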